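# The price of unknown unimodal noise: sharp exponents for adaptive location estimation and linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how much accuracy is lost in linear regression when the noise density is unimodal but unknown. Measure error by the squared Hellinger distance between shifts of the noise density, so that the benchmark for known noise is $d/n$. If the noise is an unknown mixture of $k$ log-concave densities with a common mode, the optimal rate is
$$\frac{d+\sqrt{d\,\min(k,n^{1/3})}}{n}.$$
The value $k=\infty$ covers all unimodal densities. One estimator attains this rate for every $k$, with no tuning and no symmetry assumption. For the centre of a symmetric unimodal density, $n$ observations of unknown shape are therefore worth $n^{5/6}$ observations of known shape in the worst case. Without a common mode, the loss is polynomial already for symmetric mixtures of two log-concave densities.

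## 1. Problem and results

We observe $n$ independent copies of
$$Y=X^\top\beta+\varepsilon,\qquad \beta\in\mathbb R^d,$$
where $\varepsilon$ is independent of $X$ and has unknown density $f$. We assume throughout that $\mathbb EX=0$ and $\mathbb EXX^\top=I_d$. The design is *$K$-sub-Gaussian* if $\mathbb E\exp((v^\top X)^2/K^2)\le2$ for all unit vectors $v$.

In the symmetric location problem we observe $Z=\beta+\varepsilon$ with $f$ even. This is equivalent to the case $d=1$ with $X$ a uniform random sign, through $Y=XZ$.

Define
$$H_f^2(t)=\frac12\int\big(\sqrt{f(x+t)}-\sqrt{f(x)}\big)^2dx,\qquad \omega_f(s)=\sup\{t\ge0:H_f^2(t)\le s\}.$$
Let $\mathcal U_\infty$ be the set of densities that are nondecreasing on $(-\infty,\mu)$ and nonincreasing on $(\mu,\infty)$ for some $\mu$. Let $\mathcal U_k$ be the set of mixtures of at most $k$ log-concave densities that all have this property for the same $\mu$.

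### Previous results

For a *known* symmetric unimodal $f$, the benchmark error is $\omega_f(d/n)$. For $d=1$ the lower bound is Le Cam's two-point bound. For Gaussian designs it is due to Compton and Schramm [4]. The $\rho$-estimators of Baraud, Birgé and Sart [1] attain the benchmark up to a logarithm.

For a fixed regular symmetric density, not knowing $f$ costs nothing asymptotically (Stone [10]). The finite-sample question is different. Following work of Kao, Xu and Zhang [8] on compactly supported noise, the best known results are these.

* **Location, upper bound.** Compton and Valiant [3] attain $\omega_f(Ck\log^3 n/n)$ for mixtures of $k$ symmetric log-concave densities with a common centre.
* **Location, lower bound.** They also show that, for each $\lambda\ge1$, every estimator has error at least $\lambda\,\omega_f\big(c/(\lambda n^{9/10}\sqrt{\log n})\big)$, with constant probability, for some symmetric unimodal $f$.
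* **Location, one component.** Wang and Gao [11] remove the logarithms for symmetric log-concave densities, and more generally for symmetric unimodal densities with monotone hazard rate.
* **Regression.** Compton and Schramm [4] attain $C\omega_f(Cdk\log^3 n/n)$ for mixtures of $k$ symmetric log-concave densities. For $k=1$ they also give a polynomial-time estimator.

These results leave open the correct dependence on $k$ and the best attainable rate for general unimodal noise. In addition, [3, Section 6] asks whether the two-point rate is attainable for broader classes, and gives symmetric mixtures of log-concave densities as an example.

### New results

For $k\in\{1,2,\dots,\infty\}$ put
$$k_*=\min(k,n^{1/3}),\qquad \rho=\frac{d+\sqrt{dk_*}}{n}.$$

**Theorem 1 (upper bound).** There is an estimator $\hat\beta$, depending only on the data, with the following property. For every $n\ge3$, every $K$-sub-Gaussian design, every $k$, every $f\in\mathcal U_k$ and every $\beta$, with probability at least $1-1/n$,
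$$H_f^2(\|\hat\beta-\beta\|)\le C_K\,\rho\log^5n .$$
In particular $\|\hat\beta-\beta\|\le\omega_f(C_K\rho\log^5n)$.

**Theorem 2 (matching lower bound).** There is a universal $c>0$ such that the following hold for every design, all $n\ge d$, every $k$ and every estimator.

(a) For some $\beta$ and some symmetric $f\in\mathcal U_k$, we have $H_f^2(\|\hat\beta-\beta\|)\ge c\rho$ with probability at least $1/100$.

(b) If $k\ge2$, then for some $\beta$ and some symmetric $f\in\mathcal U_k$, with probability at least $1/100$,
$$\|\hat\beta-\beta\|\ge\lambda\,\omega_f\Big(\frac{c\sqrt{dk_*}}{\lambda n}\Big)\quad\text{for all }\lambda\ge1 .$$

In both parts, $f$ is a mixture of symmetric log-concave densities.

**Theorem 3 (the common mode cannot be dropped).** There are universal constants $c,n_0>0$ such that the following holds for $d=1$, every design, $n\ge n_0$ and $\lambda\ge1$. For every estimator there are $\beta$ and a log-concave density $\varphi$ such that, under $f(x)=\frac12(\varphi(x)+\varphi(-x))$,
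$$\mathbb P\Big(|\hat\beta-\beta|\ge\lambda\,\omega_f\big(c\,n^{-13/14}/\lambda\big)\Big)\ge\frac1{100}.$$

Ignoring logarithms, the attainable argument of $\omega_f$ changes as follows.

| Problem | Previously | Here (sharp) |
|---|---|---|
| Location, $k$ components | at most $k/n$ | $\sqrt{k_*}/n$ |
| Location, symmetric unimodal | at least $n^{-9/10}$ | $n^{-5/6}$ |
| Regression, $k$ components | at most $dk/n$, under symmetry | $(d+\sqrt{dk_*})/n$ |
| Regression, unimodal | not covered by [3, 4, 11] | $d/n+\sqrt d\,n^{-5/6}$ |

So there is a phase transition in the dimension. Up to logarithms, adaptation to all unimodal noise is free exactly when $d\gtrsim n^{1/3}$. Theorem 3 gives a negative answer for the class suggested in [3].

### The idea

Daouia, Gardes and Girard [5] estimate extreme regression quantiles without knowing the type of the tail. Following Pickands [9] and Drees [6], they read the shape of the distribution from *ratios of quantile spacings* at an intermediate order, where data are sufficient. They then use that shape at orders where data are too scarce.

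We use similar spacing ratios throughout the distribution of the residuals. Much of the information about $\beta$ may sit in small drops of $f$, each invisible at the scale of the estimation error. A drop of relative size $h$ does, however, show in a Pickands ratio built from blocks of about $h^{-2}\log n$ order statistics. We use these ratios to locate the drops roughly, and pool the flagged regions into a single test.

We also borrow square-root comparisons of counts and random staircase densities from [3], and tests of independence between covariates and residuals from [4].

## 2. The estimator

In Sections 2 and 3 we take the sample size to be $3n$, which affects only constants. Split the sample into three parts of size $n$.

**Pickands sets.** Call $b\in\mathbb R^d$ *admissible* if the residuals $Y-X^\top b$ in the first part are distinct. Order them as $z_1<\dots<z_n$. The true $\beta$ is almost surely admissible.

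Fix an integer $1\le\kappa\le n$ and a power of two $h\in[1/n,1]$. For $1\le i\le n-8\kappa$, the *window* $(z_i,z_{i+8\kappa}]$ consists of the eight *blocks*
$$B_l=(z_{i+(l-1)\kappa},\,z_{i+l\kappa}],\qquad l=1,\dots,8 .$$
Write $|B|$ for length. The window is *flagged* if
$$\max\Big(\frac{|B_7|}{|B_2|},\frac{|B_2|}{|B_7|}\Big)\ge1+\frac h4 .$$
A *Pickands set* is the union of the flagged windows whose index $i$ lies in one residue class modulo $8\kappa$.

Let $\mathcal S(b)$ consist of all sets $U$ and $U\cap\Pi$, where $U$ is a union of at most $d$ intervals and $\Pi$ is a Pickands set for some $\kappa$, $h$ and residue class.

**The criterion.** Let $\mathcal C(b)$ consist of the following subsets of $\mathbb R^d\times\mathbb R$:
$$\{(x,r):r+v^\top x\in I\}\qquad\text{and}\qquad\{(x,r):v^\top x>s,\ r\in S\}.$$
Here $v\in\mathbb R^d$, $s\in\mathbb R$, $I$ is an interval, and $S\in\mathcal S(b)$.

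Let $(X_i,Y_i)$ be the second part of the sample and $X_i'$ the covariates of the third. Let $P_{n,b}$ and $P'_{n,b}$ be the empirical laws of $(X_i,Y_i-X_i^\top b)$ and $(X_i',Y_i-X_i^\top b)$. Define $\hat\beta$ as a minimiser, over admissible $b$, of
$$T(b)=\sup_{\Gamma\in\mathcal C(b)}\Big|\sqrt{P_{n,b}(\Gamma)}-\sqrt{P'_{n,b}(\Gamma)}\Big| .$$
The function $T$ takes finitely many values and is semialgebraic in $b$ and the data, so a measurable minimiser exists.

## 3. Proof of Theorem 1

Write $\Lambda=\log n$. In this section, constants $c,C$ depend at most on $K$. Since $H_f^2\le1$, we may assume that $d\le n$ and that $n$ is large. The construction is invariant under translating all residuals, so we take the mode to be $0$. Let $F$ be the law of $\varepsilon$.

For unimodal $f$, the function $H_f$ is nondecreasing on $[0,\infty)$. Indeed,
$$1-H_f^2(t)=\int_0^\infty\!\!\int_0^\infty|I_s\cap(I_{s'}-t)|\,ds\,ds',$$
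where the sets $I_s=\{\sqrt f>s\}$ are nested intervals up to null sets. Each overlap is nonincreasing in $t\ge0$.

### 3.1 Reduction to deterministic inequalities

We use the Vapnik–Chervonenkis relative deviation inequalities [2, Theorem 5.1]. Suppose a class of sets has at most $N$ traces on any $2n$ points. Then, with probability at least $1-8Ne^{-nx^2/4}$, all its members satisfy $P-P_n\le x\sqrt P$ and $P_n-P\le x\sqrt{P_n}$. Hence they satisfy $|\sqrt{P_n}-\sqrt P|\le x$.

Condition on the first part of the sample. Consider the events counted by $P_{n,b}(\Gamma)$ or $P'_{n,b}(\Gamma)$, as $b$ and $\Gamma\in\mathcal C(b)$ both vary. There are $O(n^3)$ choices of $\kappa$, $h$ and residue class. The other parameters are $b$, $v$, $s$ and the interval endpoints, at most $4d+1$ real numbers.

The trace on $2n$ given points is determined by the signs of $O(n^4)$ affine functions of these real parameters:

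* differences between two residuals;
* differences between a residual, or a residual plus $v^\top x$, and an endpoint;
* the quantities $v^\top x-s$;
* the expressions $r_1-r_2-(1+h/4)(r_3-r_4)$ in four residuals from the first part.

A family of $M$ affine functions of $D$ variables has at most $(CM)^D$ sign patterns. So there are at most $n^{Cd}$ traces. The same bound holds for the events $\{Y-X^\top b\in U\}$, with $U$ a union of at most $d$ intervals; we apply it to the first part of the sample.

Consequently there is a universal $C_0\ge1$ such that, with probability at least $1-n^{-2}$, the square roots of all these empirical frequencies are within $\eta/4$ of their population values, where
$$\eta=4C_0\sqrt{d\Lambda/n}.$$
Fix a sample in this event. From now on, probabilities refer to fresh independent $X,X',\varepsilon$, with $X'$ a copy of $X$.

At $b=\beta$ the two population laws agree, so $T(\hat\beta)\le T(\beta)\le\eta/2$. Put $t=\|\beta-\hat\beta\|$, which we may assume is positive, and
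$$\xi=(\beta-\hat\beta)^\top X/t,\qquad \xi'=(\beta-\hat\beta)^\top X'/t,\qquad R=\varepsilon+t\xi .$$
Then
$$\Big|\sqrt{\mathbb P((X,R)\in\Gamma)}-\sqrt{\mathbb P((X',R)\in\Gamma)}\Big|\le\eta\qquad\text{for all }\Gamma\in\mathcal C(\hat\beta).\tag{1}$$
Sets of the first kind, with $v=\hat\beta-\beta$, give
$$\Big|\sqrt{F(I)}-\sqrt{\mathbb P(\varepsilon+t(\xi-\xi')\in I)}\Big|\le\eta\qquad\text{for every interval }I.\tag{2}$$

Let $\bar\xi$ be $\xi$ clipped to $[-L,L]$. Choose $L=C\sqrt\Lambda\ge1$ so that $\mathbb P(\bar\xi\ne\xi)\le1/n$ and $\operatorname{Var}\bar\xi\ge1/2$. Put
$$\tau=Lt,\qquad E=L^2\eta,\qquad V=nE^2,$$
so that $\Lambda\le V\le Cd\Lambda^3$.

Let $G$ be the law of $\varepsilon+t\bar\xi$. Its density $g(x)=\mathbb Ef(x-t\bar\xi)$ is nonincreasing on $(\tau,\infty)$, and
$$f(x+\tau)\le g(x)\le f(x-\tau)\qquad(x>\tau).\tag{3}$$
Let $G_n$ be the empirical law of the residuals $z_1,\dots,z_n$ at $\hat\beta$. Since $\eta/4+n^{-1/2}\le\eta$,
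$$\big|\sqrt{G_n(U)}-\sqrt{G(U)}\big|\le\eta\qquad\text{for every union $U$ of at most $d$ intervals.}\tag{4}$$

Define the signed measure $\nu(S)=\operatorname{Cov}(\bar\xi,\mathbf 1\{\varepsilon+t\bar\xi\in S\})$. It satisfies
$$|\nu(S)|\le CL\eta\big(\sqrt{G(S)}+\eta\big)\qquad(S\in\mathcal S(\hat\beta)),\tag{5}$$
$$\nu([y,y'])\ge\frac t2\big(f(y+\tau)-f(y'-\tau)\big)_+\qquad(\tau<y<y').\tag{6}$$

To prove (5), write
$$\operatorname{Cov}(\bar\xi,\mathbf 1\{R\in S\})=\int_{-L}^L\big[\mathbb P(\xi>s,R\in S)-\mathbb P(\xi'>s,R\in S)\big]\,ds .$$
By (1), the integrand is at most $2\eta\sqrt{G(S)+1/n}$ in absolute value. Replacing $R$ by $\varepsilon+t\bar\xi$ changes the covariance by at most $2L/n$.

To prove (6), note that $u\mapsto F([y-tu,y'-tu])$ has derivative
$$t\big(f(y-tu)-f(y'-tu)\big)\ge t\big(f(y+\tau)-f(y'-\tau)\big)_+$$
almost everywhere on $[-L,L]$. Its covariance with $\bar\xi$ is therefore at least this bound times $\operatorname{Var}\bar\xi$. In particular, $\nu$ is a nonnegative measure on $(\tau,\infty)$.

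Since $H_f(t)\le H_f(\tau)$, it remains to bound $H_f^2(\tau)$ using (2)–(6).

### 3.2 The neighbourhood of the mode

Let $Q(s)=\max_yF([y,y+s])$ and $f_{\min}=\min(f(-3\tau),f(3\tau))$.

**Lemma 4.** For $0<s\le6\tau$, we have $0\le\sqrt{Q(s)}-\sqrt{sf_{\min}}\le CE$. Moreover,
$$\int_{-2\tau}^{\tau}\big(\sqrt{f(x+\tau)}-\sqrt{f(x)}\big)^2dx\le C\Lambda E^2.\tag{7}$$

*Proof.* We have $f\ge f_{\min}$ almost everywhere on $[-3\tau,3\tau]$, so $Q(s)\ge sf_{\min}$.

Let $W_i$ be a sum of $i$ independent copies of $\xi-\xi'$, and let $F_i$ be the law of $\varepsilon+tW_i$. Apply (2) to the intervals $I-tW_i$ and use the triangle inequality in $L^2$. This gives $|\sqrt{F_{i+1}(I)}-\sqrt{F_i(I)}|\le\eta$. With $M=\lceil81L^2\rceil$ we obtain
$$\big|\sqrt{F(I)}-\sqrt{F_M(I)}\big|\le CE .$$

The variable $W_M$ is symmetric, with variance $2M$ and fourth moment at most $CM^2$. By the Paley–Zygmund inequality, each of the events $tW_M\ge9\tau$ and $tW_M\le-9\tau$ has probability at least $c$.

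Choose an interval $I\ni0$ of length $s$ with $F(I)=Q(s)$. On one of those two events, $F(I-tW_M)\le sf_{\min}$. We always have $F(I-tW_M)\le Q(s)$. Hence $F_M(I)\le Q(s)-c(Q(s)-sf_{\min})$, and
$$CE\ge\frac{c\,(Q(s)-sf_{\min})}{2\sqrt{Q(s)}}\ge\frac c2\big(\sqrt{Q(s)}-\sqrt{sf_{\min}}\big).$$

For (7), let $f^*$ be the decreasing rearrangement of $f$ restricted to $[-3\tau,3\tau]$. By unimodality, $\int_0^sf^*\le Q(s)$. Thus $f_{\min}\le f^*(s)\le Q(s)/s$, and
$$\big(\sqrt{f^*(s)}-\sqrt{f_{\min}}\big)^2\le CE^2/s .$$
The integral of the left side over $[6\tau/n,6\tau]$ is at most $C\Lambda E^2$. Its integral over $[0,6\tau/n]$ is at most $Q(6\tau/n)\le2/n+CE^2$, because $6\tau f_{\min}\le1$. Finally, the left side of (7) is at most $4\int_{-3\tau}^{3\tau}(\sqrt f-\sqrt{f_{\min}})^2$. ∎

The regions $x\ge\tau$ and $x\le-2\tau$ of the Hellinger integral are exchanged by reflection, and the flagging rule is two-sided. So it suffices to treat $x\ge\tau$.

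For $i\ge1$ put
$$p_i=\tau f(i\tau),\qquad\delta_i=\sqrt{p_i}-\sqrt{p_{i+1}}\ge0 .$$
Then $\sum_ip_i\le1$, and
$$\int_\tau^\infty\big(\sqrt{f(x+\tau)}-\sqrt{f(x)}\big)^2dx\le\sum_i(\delta_i+\delta_{i+1})^2\le4\sum_i\delta_i^2.\tag{8}$$

**Lemma 5.** $\max_i\delta_i\le CE$.

*Proof.* The maximum $\Delta$ is attained because $\delta_i\to0$. By Lemma 4,
$$\delta_1+\delta_2\le\sqrt{Q(\tau)}-\sqrt{\tau f_{\min}}\le CE .$$
So suppose $\Delta=\delta_i>0$ with $i\ge3$. Apply (3), (5) and (6) to $S=[(i-1)\tau,(i+2)\tau]$. This gives
$$\Delta\sqrt{p_i}\le p_i-p_{i+1}\le CE\big(\sqrt{p_{i-2}}+E\big).$$
Now $\Delta\le\sqrt{p_i}$ and $\sqrt{p_{i-2}}\le\sqrt{p_i}+2\Delta\le3\sqrt{p_i}$. Hence $\Delta\le CE+CE^2/\Delta$, which proves the claim. ∎

### 3.3 Counting the drops of the density

Indices with $p_i\le1/n$ contribute at most $1/n$ to $\sum\delta_i^2$, since $\delta_i^2\le p_i-p_{i+1}$. Every other index has $p_i\in(p,2p]$ for one of $O(\Lambda)$ powers of two $p\in[1/(2n),1/2]$.

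Fix such a $p$, and let $i_0,\dots,i_1$ be its indices. Put
$$\mathcal I=\{i_0+2,\dots,i_1-2\}.$$
At most four indices are omitted, and by Lemma 5 they contribute at most $CE^2$. Assume $\mathcal I\neq\emptyset$, and let $J$ be the union of the cells $[i\tau,(i+1)\tau]$ for $i\in\mathcal I$. By (3),
$$p/\tau\le g\le2p/\tau\quad\text{on }J.\tag{9}$$
The upper bound also holds within distance $\tau$ of $J$.

Put $q=np$ and $a_i=(p_i-p_{i+1})/p$. Then
$$|\mathcal I|\le n/q,\qquad\sum_{i\in\mathcal I}a_i\le1,\qquad n\delta_i^2\le qa_i^2\quad(i\in\mathcal I).\tag{10}$$

For $j=1,2,4,\dots$, split $\mathcal I$ from the left into *$j$-runs* of $j$ consecutive indices, the last possibly shorter. Each $j$-run lies in one $2j$-run, its *parent*. We identify a run $D$ with the union of its cells and write $a(D)=\sum_{i\in D}a_i$. Thus $f$ drops by $a(D)p/\tau$ across $D$.

The next lemma is where the Pickands ratios enter.

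**Lemma 6.** There is a universal $A\ge16$ with the following property. If $0<h\le1$ and $qjh^2\ge A\Lambda$, then the number $m$ of $j$-runs with $a(D)\ge h$ satisfies
$$mqh^2/j\le CV .$$

*Proof.* Assume $m\ge1$. Keep these $m$ runs and round $h$ down to a power of two, so that $qjh^2\ge A\Lambda/4$. It suffices to find $S\in\mathcal S(\hat\beta)$ and $N\ge cm$ with
$$\nu(S)\ge cNhp/L,\qquad G(S)\le CNjp.\tag{11}$$
Indeed, (5) then gives $Nhp\le CE(\sqrt{Njp}+E)$. Whichever term on the right is larger, it follows that $Nph^2/j\le CE^2$.

Let $C_1\ge10$ be a universal constant, fixed in Step 2 below.

**Case $m\le C_1d$.** Take $N=\min(m,d)$ of the runs, enlarge each by $\tau$ on both sides, and let $S$ be the union. By (6), each enlargement has $\nu$-measure at least $hp/(2L)$. Its $G$-measure is at most $6jp$. Almost every point lies in at most three enlargements. This gives (11).

**Case $m>C_1d$.** Put $\kappa=\lceil8qj\rceil\le9qj$. From $(m-1)j\le n/q$ we get $\kappa\le n$ and $h\ge1/n$, so these are permitted parameters. Cut the line at $z_1,z_{1+\kappa},z_{1+2\kappa},\dots$. Each bounded block contains $\kappa$ residuals, and each of the two unbounded blocks contains at most $\kappa$.

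*Step 1: few blocks have the wrong mass.* Call a bounded block *good* if $|nG(B)/\kappa-1|\le h/20$. Call all other blocks *bad*.

Suppose $d$ bounded blocks violated this inequality in the same direction. Their union $U$ would satisfy
$$\big|\sqrt{G(U)}-\sqrt{G_n(U)}\big|\ge\frac h{50}\sqrt{\frac{d\kappa}n}\ge\frac1{50}\sqrt{\frac{2Ad\Lambda}n}.$$
Choose $A$ so that the right side exceeds $\eta$. This contradicts (4). So there are at most $2d$ bad blocks, including the unbounded ones.

Apply (4) to two groups of at most $d$ bad blocks. Their total $G$-mass is at most $2(\sqrt{d\kappa/n}+\eta)^2\le8d\kappa/n$. By (9), they cover length at most $72dj\tau$ inside $J$.

*Step 2: most runs lie in regular windows.* Call a block *regular* if it is good and contained in $J$. Call a window regular if its eight blocks are. By (9), a regular block has length between $3j\tau$ and $10j\tau$. Any good block meets $J$ in length at most $10j\tau$.

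Let $y$ be the left endpoint of one of the $m$ runs. Call the run *lost* unless the block containing $y$ is the fourth block of a regular window.

If the run is lost, then moving outwards from $y$ we reach a nonregular block after crossing at most four regular ones. That block is either bad, or good and not contained in $J$. So $y$ is within $50j\tau$ of an endpoint of $J$, or of $\bar B\cap J$ for some bad block $B$.

These points $y$ therefore lie in at most $2d+2$ intervals of total length $O(dj\tau)$. They are $j\tau$-separated, so $O(d)$ runs are lost. Choose $C_1$ so that at most $m/2$ are lost.

*Step 3: these windows are flagged.* In a regular window put $\gamma_l=G(B_l)/|B_l|\in[p/\tau,2p/\tau]$.

A run that is not lost lies in $B_4\cup B_5$ of its window. The blocks $B_3$ and $B_6$ are longer than $\tau$, so (3) gives $\gamma_2-\gamma_7\ge hp/\tau$. Therefore
$$\frac{|B_7|}{|B_2|}=\frac{G(B_7)}{G(B_2)}\cdot\frac{\gamma_2}{\gamma_7}\ge\frac{1-h/20}{1+h/20}\Big(1+\frac h2\Big)\ge1+\frac h4 .$$
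A regular block contains at most $11$ left endpoints of runs. Hence there are at least $m/22$ flagged regular windows.

*Step 4: every flagged regular window carries signal.* Let $W=(y,y']$ be any flagged regular window. We have $\gamma_2\ge\gamma_7$ because $g$ is nonincreasing there. The flag then implies
$$\frac{\gamma_2}{\gamma_7}\ge\frac{1-h/20}{1+h/20}\Big(1+\frac h4\Big)\ge1+\frac h8 .$$
The blocks $B_1$ and $B_8$ are longer than $2\tau$, so (3) gives
$$f(y+\tau)-f(y'-\tau)\ge\gamma_2-\gamma_7\ge\frac{hp}{8\tau}.$$
By (6), $\nu(W)\ge hp/(16L)$. Also $G(W)\le80jp$.

*Step 5: pooling.* Our windows fall into eight residue classes modulo $8\kappa$. One class contains at least $m/176$ flagged regular windows. Let $\Pi$ be its Pickands set.

The windows of this class are disjoint and adjacent. Those inside $J$ are consecutive, and at most $2d$ of them contain a bad block. So the regular ones form at most $2d+1\le3d$ intervals. Let $U$ be a union of at most $d$ of these intervals that contains at least a third of the flagged regular windows of the class.

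Then $S=U\cap\Pi$ is a disjoint union of $N\ge m/528$ flagged regular windows. Step 4 gives (11). ∎

### 3.4 Summing the drops

We claim that
$$q\sum_{i\in\mathcal I}a_i^2\le C\Lambda\big(V+\Lambda\sqrt{Vk_*}\big).\tag{12}$$

Call a $j$-run *visible* if $qj\,a(D)^2\ge A\Lambda$. We use the $O(\Lambda)$ values of $j$ up to the first one at which $\mathcal I$ is a single run. If that run is invisible, the left side of (12) is at most $A\Lambda$. So assume it is visible.

**Visible $1$-runs.** Group them by $a_i\in[h,2h)$, where $h=2^l\sqrt{A\Lambda/q}\le1$ and $l\ge0$. There are $O(\Lambda)$ groups. By Lemma 6, each contributes at most $CV$.

**Invisible $1$-runs.** Each lies in an invisible run whose parent is visible. Let $\mathcal D_j$ be the set of invisible $j$-runs with a visible parent, and suppose $m_j=|\mathcal D_j|\ge1$. Put $h_j^2=A\Lambda/(2qj)$.

There are at least $m_j/2$ parents, each with $a\ge h_j$. Lemma 6, applied with $2j$ and $h_j$, gives
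$$m_j\Lambda/j^2\le CV.\tag{13}$$
By (10), $m_jh_j\le2$ and $(m_j-1)j\le n/q$. If $m_j\ge2$, these give
$$m_j\le\frac{2n}{qj}=\frac{4nh_j^2}{A\Lambda}\le\frac{16n}{A\Lambda m_j^2}.$$
So in all cases
$$m_j\le n^{1/3}.\tag{14}$$

Each $D\in\mathcal D_j$ contributes at most $q\,a(D)^2\le A\Lambda/j$ to the left side of (12). By (13), any $m'\le m_j$ of these runs together contribute at most
$$\frac{m'A\Lambda}{j}\le Cm'\sqrt{\frac{V\Lambda}{m_j}}\le C\sqrt{V\Lambda m'}.\tag{15}$$
Take $m'=m_j$, use (14), and sum over $j$. This proves (12) when $k\ge n^{1/3}$, including $k=\infty$.

**Mixtures with $k<n^{1/3}$.** Write $f=\sum_{l\le k}f_l$, with each $f_l$ log-concave and nonincreasing on $(0,\infty)$. Then $a_i=\sum_l\alpha_{l,i}r_{l,i}$, where
$$\alpha_{l,i}=\frac{\tau f_l(i\tau)}p\in[0,2],\qquad r_{l,i}=1-\frac{f_l((i+1)\tau)}{f_l(i\tau)}\in[0,1].$$
We set $r_{l,i}=1$ if $f_l(i\tau)=0$. The sequence $\alpha_{l,i}$ is nonincreasing in $i$. By log-concavity, $r_{l,i}$ is nondecreasing in $i$.

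Cover $[0,2]$ by $[0,n^{-2}]$ and $O(\Lambda)$ disjoint ranges of the form $(x,2x]$. Call $D\in\mathcal D_j$ *exceptional* if it has fewer than $j$ indices, or if one of the $2k$ monotone sequences changes range within it. There are at most $Ck\Lambda$ exceptional runs. By (15), they contribute at most $C\Lambda\sqrt{Vk}$.

In any other run $D$, all $i,i'\in D$ satisfy $a_i\le4a_{i'}+2kn^{-2}$. Averaging over $i'$ gives $a_i\le4a(D)/j+2/n$. Hence
$$q\sum_{i\in D}a_i^2\le\frac{4q\,a(D)^2}j+2a(D)\le\frac{4A\Lambda}{j^2}+2a(D).$$
By (10) and (13), these runs contribute at most $CV$ in total. Summing over $j$ proves (12).

**Conclusion.** Sum (12) over the $O(\Lambda)$ values of $p$. Together with (7), (8), (10) and the reflected bound, this gives
$$nH_f^2(t)\le nH_f^2(\tau)\le C\Lambda^2\big(V+\Lambda\sqrt{Vk_*}\big)\le C\Lambda^5\big(d+\sqrt{dk_*}\big).$$
This proves Theorem 1. ∎

## 4. Lower bounds

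Constants in this section are universal. We choose the noise density at random. The accuracy of any estimator is then limited by the Fisher information of the *predictive* density of one error given the others. This information can be finite even when every realised density is discontinuous.

**Lemma 7.** Let $f_\theta$ be a random density, and given $\theta$ let $\varepsilon_1,\dots,\varepsilon_n$ be i.i.d. from $f_\theta$. Suppose that $p(y)=\mathbb E\prod_if_\theta(y_i)$ is positive and Lipschitz on $\mathbb R^n$. Put $\tilde f(x)=\mathbb E[f_\theta(x)\mid\varepsilon_2,\dots,\varepsilon_n]$, and suppose that
$$\mathbb E\int(\tilde f')^2/\tilde f\le\mathcal J .$$
Then there is a prior on $\beta$, independent of $\theta$, under which every estimator satisfies
$$\mathbb P\Big(\|\hat\beta-\beta\|\ge\tfrac15\sqrt{d/(n\mathcal J)}\Big)\ge\frac1{88}.$$

*Proof.* We follow the van Trees argument [7]. Put $s=(n\mathcal J)^{-1/2}$. Give the coordinates of $\beta$ independent densities $s^{-1}\cos^2(\pi x/(2s))$ on $[-s,s]$. Each has Fisher information $\pi^2/s^2$. Call the product density $\varpi$. Projecting $\hat\beta$ onto $[-s,s]^d$ can only reduce its error, so assume it lies there.

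Given the design matrix $\mathbf X$, the joint density of parameter and responses is $\varpi(\beta)p(y-\mathbf X\beta)$. It is Lipschitz in $\beta$ and vanishes on the boundary of the cube. Integration by parts in $\beta_l$ gives
$$\mathbb E[(\hat\beta_l-\beta_l)S_l]=1,\qquad S_l=\partial_l\log\varpi(\beta)-\sum_iX_{il}\,\partial_i\log p(\varepsilon).$$

The density $p$ is exchangeable, and $\partial_1\log p(\varepsilon)=(\log\tilde f)'(\varepsilon_1)$. So $\mathbb E(\partial_i\log p(\varepsilon))^2\le\mathcal J$ for every $i$. The variables $X_{1l},\dots,X_{nl}$ are independent, centred, of unit variance, and independent of $(\beta,\varepsilon)$. Hence
$$\mathbb ES_l^2\le\pi^2/s^2+n\mathcal J\le11/s^2 .$$
By Cauchy–Schwarz, $\mathbb E\|\hat\beta-\beta\|^2\ge ds^2/11$. The squared error is always at most $4ds^2$. It is therefore at least $ds^2/22$ with probability at least $1/88$. ∎

Both constructions below use the base density
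$$f_0(x)=c_0\exp\big(-(|x|-2)_+^2\big).$$
It is symmetric, log-concave, Lipschitz and constant on $[-2,2]$, and it has finite Fisher information.

### 4.1 Proof of Theorem 2

Let $k\ge2$. Put $m=\min(k-1,\lfloor n^{1/3}\rfloor)\ge k_*/2$ and $w=m^2/n\le1/m$. Let $\theta_1,\dots,\theta_m$ be independent, with $\theta_j$ uniform on
$$I_j=\Big(1+\frac{j-1}m,\ 1+\frac{j-1}m+w\Big).$$
These are disjoint subintervals of $[1,2]$. Define
$$f_\theta(x)=\frac12f_0(x)+\frac1{4m}\sum_{j=1}^m\frac{\mathbf 1\{|x|\le\theta_j\}}{\theta_j}.$$
This is a mixture of $m+1\le k$ symmetric log-concave densities, and $0<f_\theta\le1$. Each $\theta_j$ has a bounded density, so $\mathbb E|f_\theta(x)-f_\theta(x')|$ is at most a multiple of $|x-x'|$. Thus $p$ is positive and Lipschitz.

**Predictive information.** Let $\pi_j$ be the posterior density of $\theta_j$ given $\varepsilon_2,\dots,\varepsilon_n$. For almost every $x\in I_j$,
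$$\tilde f'(x)=-\frac{\pi_j(x)}{4mx}.$$
Elsewhere on $[0,2]$ the derivative vanishes. Also $\tilde f$ is even, $\tilde f\ge c_0/2$ on $[-2,2]$, and $\tilde f=f_0/2$ outside. Hence
$$\int(\tilde f')^2/\tilde f\le C+\frac C{m^2}\sum_j\int\pi_j^2.\tag{16}$$

By Jensen's inequality, $\mathbb E\int\pi_j^2$ can only increase if we also condition on all $\theta_l$ with $l\ne j$. Fix these. Let $P_a$ be the joint density of $\varepsilon_2,\dots,\varepsilon_n$ when $\theta_j=a$, and let $\bar P=w^{-1}\int_{I_j}P_a\,da$. The posterior density is now $P_a/(w\bar P)$. Its expected squared $L^2$ norm is
$$\frac1{w^2}\int_{I_j}\Big(\int\frac{P_a^2}{\bar P}\Big)da\le\frac1w\sup_{a,a'\in I_j}\int\frac{P_a^2}{P_{a'}},$$
by convexity of $x\mapsto1/x$.

Changing $\theta_j$ within $I_j$ changes $f_\theta$ by $O(1/m)$ on a set of length at most $2w$, and by $O(w/m)$ on the rest of $[-2,2]$. The $\chi^2$-divergence for one observation is therefore at most $Cw/m^2=C/n$. So
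$$\int P_a^2/P_{a'}\le(1+C/n)^{n-1}\le e^C .$$
It follows that $\mathbb E\int\pi_j^2\le C/w$. The expectation of (16) is then at most $C+C/(mw)\le Cn/m^3$.

By Lemma 7, there are fixed $\theta$ and $\beta$ such that, with probability at least $1/88$,
$$\|\hat\beta-\beta\|\ge t_*:=c\sqrt{dm^3}/n .$$
We take $c\le1$, so that $t_*\le1$.

**The modulus.** For $x>0$ and $0<s\le1$,
$$f_\theta(x)-f_\theta(x+s)\ge\frac1{8m}\sum_j\mathbf 1\{\theta_j-s<x\le\theta_j\}.$$
Square, integrate, and use $f_\theta\le1$. This gives $H_{f_\theta}^2(s)\ge s/(512m)$. Hence
$$H_{f_\theta}^2(t_*/\lambda)\ge\frac{c\sqrt{dk_*}}{\lambda n}\qquad(\lambda\ge1).$$
Since $H_{f_\theta}$ is nondecreasing, this proves (b) after halving $c$. It also proves (a) when $k\ge2$ and $k_*\ge d$.

In the remaining cases $\rho\le2d/n$. Apply Lemma 7 to the fixed standard normal density, for which $\mathcal J=1$ and $H_f^2(s)=1-e^{-s^2/8}$. This completes (a). ∎

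### 4.2 Proof of Theorem 3

Two steep log-concave ramps can add up to a constant. Each has enough logarithmic curvature to absorb small oscillations, and we use this room to hide information.

Fix a nonzero smooth function $\psi$ supported in $(0,1)$, with $\int\psi=0$ and $|\psi|,|\psi'|,|\psi''|\le1$. Let $0<\ell\le n^{-1/2}$, to be chosen below, and put
$$N=\lceil n^{1/7}\rceil,\qquad h=\frac1{100N^2},\qquad w=4N\ell .$$
For large $n$ we have $w\le1$. For independent uniform signs $\sigma_1,\dots,\sigma_N$, define
$$u_\sigma(x)=h\sum_{j=1}^N\sigma_j\,\psi\big(|x|/\ell-2j+1\big),\qquad f_\sigma=f_0\,(1+u_\sigma).$$
The function $u_\sigma$ is even, has integral zero, and is supported in $[-w/2,w/2]$. So $f_\sigma$ is a positive, bounded, Lipschitz density.

**Two log-concave components.** Let $r(x)=\min\{2,(1+x/w)_+\}$ and $\varphi=f_0\,(r+u_\sigma)$. Since $r(x)+r(-x)=2$, the function $\varphi$ integrates to one, and
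$$f_\sigma(x)=\tfrac12\big(\varphi(x)+\varphi(-x)\big).$$
On $(-w,w)$ we have $0<r+u_\sigma\le2$, $|u_\sigma'|\le0.04/w$ and $|u_\sigma''|\le0.16/w^2$. Hence
$$(r+u_\sigma)(r+u_\sigma)''\le0.32/w^2\le\big((r+u_\sigma)'\big)^2 .$$
So $\log(r+u_\sigma)$ is concave and increasing on $(-w,w)$. It is constant on $[w,\infty)$, and $r+u_\sigma$ vanishes on $(-\infty,-w]$. Thus $\varphi$ is a log-concave density.

**Predictive information.** Let $\tilde\sigma_j=\mathbb E[\sigma_j\mid\varepsilon_2,\dots,\varepsilon_n]$. Then $\tilde f=f_0(1+u_{\tilde\sigma})$, so
$$\int(\tilde f')^2/\tilde f\le C+\frac{Ch^2}\ell\sum_j\tilde\sigma_j^2 .$$
Condition also on the other signs, and let $P_\pm$ be the joint densities of $\varepsilon_2,\dots,\varepsilon_n$ for $\sigma_j=\pm1$. The second moment of the resulting posterior mean is
$$\int\frac{(P_+-P_-)^2}{2(P_++P_-)}\le\int\big(\sqrt{P_+}-\sqrt{P_-}\big)^2\le Cnh^2\ell .$$
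The last step uses subadditivity of squared Hellinger distance over products. By Jensen's inequality, $\mathbb E\tilde\sigma_j^2\le Cnh^2\ell$.

The expected predictive information is therefore at most $C+CnNh^4\le C'$, whatever the value of $\ell$. By Lemma 7, there is a universal $c_1\le1$ such that $|\hat\beta-\beta|\ge c_1n^{-1/2}$ with probability at least $1/88$. We choose
$$\ell=c_1n^{-1/2}/\lambda .$$

**The modulus.** Call $\sigma$ *balanced* if
$$\Big|\sum_{j\le N-l}\sigma_j\sigma_{j+l}\Big|\le N/4\qquad\text{for every }l\ge1 .$$
For fixed $l$ the products are independent uniform signs. By Hoeffding's inequality, $\sigma$ is balanced with probability at least $1-2Ne^{-N/32}$.

Let $\sigma$ be balanced and $\ell\le s\le1$. On the positive half-line, a shift by $s$ makes bump $j$ overlap bump $j+l$ only if $|s-2l\ell|<\ell$. At most one $l$ satisfies this, and it is positive. Therefore
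$$\int_0^1\big(u_\sigma(x)-u_\sigma(x+s)\big)^2dx\ge\int_0^1u_\sigma^2-2\int_0^1u_\sigma(x)u_\sigma(x+s)\,dx\ge\frac N2h^2\ell\,\|\psi\|_2^2 .$$
Since $f_0$ is constant on $[0,2]$, it follows that
$$H_{f_\sigma}^2(s)\ge cNh^2\ell\ge c'\,n^{-13/14}/\lambda .$$
For $s>1$, the region $x\ge2$, where $f_\sigma=f_0$, already gives $H^2_{f_\sigma}(s)\ge c$. Hence, for a small universal $c''>0$,
$$\lambda\,\omega_{f_\sigma}\big(c''n^{-13/14}/\lambda\big)\le\lambda\ell=c_1n^{-1/2}.$$

For large $n$, the probability that $\sigma$ is balanced and the error is at least $c_1n^{-1/2}$ exceeds $1/100$. So some fixed balanced $\sigma$ and some $\beta$ satisfy the theorem. ∎

## 5. What is not claimed

The power of $\log n$ in Theorem 1 is not optimised. For symmetric noise and bounded $k$, the bounds of [3, 4, 11] have fewer logarithms. Theorem 1 is a statistical result and makes no claim about running time; [4] gives evidence that no polynomial-time estimator has such a guarantee in growing dimension, even for $k=2$. The exponent $13/14$ in Theorem 3 is not claimed to be sharp.
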